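\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Symm}{\mathfrak{S}}
\newcommand{\Hess}{\mathcal{H}ess}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\dec}{\rightsquigarrow}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
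\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\begin{document}

\title[Derived categories of abelian Hessenberg varieties]{Derived categories of abelian Hessenberg varieties and the Stanley--Stembridge conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harada and Precup decomposed the cohomology of an abelian regular semisimple Hessenberg variety into tabloid representations. We lift their decomposition to derived categories, for an arbitrary operator over an arbitrary base of characteristic zero. The derived category has a semiorthogonal decomposition with one component for each tabloid summand, and that component is the derived category of a scheme of invariant subspaces. Consequently every abelian regular semisimple Hessenberg variety has a full exceptional collection which monodromy permutes with Young subgroups as stabilizers. The proof is a subtraction-free induction built on the Quot formula of Jiang and Toda. We also treat a family of Hessenberg functions of unbounded height.
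\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A linear operator $\X$ on $\C^n$ and a Hessenberg function $h:[n]\to[n]$ determine the Hessenberg variety $\Hess(\X,h)$ of flags $V_\bullet$ with $\X V_i\subseteq V_{h(i)}$ for all $i$. For $\mathsf S$ regular semisimple, its cohomology carries Tymoczko's dot action of $\Symm_n$ \cite{Tym08}. In terms of the tabloid representations $M^\lambda$ we write
\begin{equation}\label{eq:c}
H^{2i}(\Hess(\mathsf S,h))=\sum_{\lambda\vdash n}c_{\lambda,i}M^\lambda .
\end{equation}
By \cite{SW,BC}, the graded Stanley--Stembridge conjecture is the assertion that $c_{\lambda,i}\geq 0$.

Harada and Precup \cite[Theorem 1.1]{HP} proved this for abelian $h$ by means of the inductive formula
\begin{equation}\label{eq:HP}
H^{2i}(\Hess(\mathsf S,h))=c_{(n),i}M^{(n)}+\sum_{T}\ \sum_{\mu=(\mu_1,\mu_2)\vdash n-2}c^T_{\mu,i-\deg(T)}M^{(\mu_1+1,\mu_2+1)} \qquad (n\geq3).
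\end{equation}
Here $T$ runs over the two-element sink sets of the incomparability graph of $h$, and $c^T$ denotes the coefficients for the graph with $T$ deleted. Other proofs of the abelian case appear in \cite{CH,AN}. For arbitrary $h$, Hikita \cite{Hik} proved the ungraded conjecture, and a recent preprint of OpenAI \cite{OAI} proves the graded one.

All of these results concern the character of the dot action. They do not attach to a summand $M^\lambda$ any object on the variety. In this paper we do so in the abelian case. For $0\leq k\leq n$ let $\Gr_k(\X)$ be the scheme of $\X$-invariant subspaces of dimension $k$. Its \emph{type} is the partition with parts $k$ and $n-k$. When $\X$ is regular semisimple, $\Gr_k(\X)$ is the set of $k$-element sets of eigenvalues, that is, the set of tabloids of this type. Our main result is the following; Theorem~\ref{thm:precise} is the precise version.

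\begin{theorem}\label{thm:main}
Let $h$ be abelian, and let $\X$ be any endomorphism of a vector bundle of rank $n$ on a quasi-compact separated $\Q$-scheme $B$. Give $\Hess(\X,h)$ and $\Gr_k(\X)$ their natural derived structures over $B$. Then $\Perf(\Hess(\X,h))$ has a $B$-linear semiorthogonal decomposition, compatible with base change, in which every component is equivalent to some $\Perf(\Gr_k(\X))$. Each component has a degree, and exactly $c_{\lambda,i}$ components have type $\lambda$ and degree $i$.
\end{theorem}

The degree records a power of the Lefschetz class in a parallel identity in the Grothendieck ring of varieties. Thus every summand on the right of \eqref{eq:HP} corresponds to an admissible subcategory, and this holds for all operators at once, including nilpotent and non-regular ones. For regular operators the derived structures are trivial, and we obtain a categorical form of the Stanley--Stembridge conjecture.

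\begin{corollary}\label{cor:main}
If $h$ is abelian, then $D^b(\Hess(\mathsf S,h))$ has a full exceptional collection of $n!$ objects which is permuted by monodromy. The collection consists of $\sum_i c_{\lambda,i}$ orbits isomorphic to $\Symm_n/\Symm_\lambda$ for each $\lambda$, and distinct objects in one orbit are mutually orthogonal.
\end{corollary}

Corollary~\ref{cor:precise} makes the monodromy statement precise and gives a version over non-closed fields. We know of no earlier construction of full exceptional collections for the class of abelian Hessenberg varieties. Among other Hessenberg varieties, flag varieties were treated by Kapranov \cite{Kap}, and permutohedral varieties, with symmetry, by Castravet and Tevelev \cite{CT}.

Our main tool is the Quot formula, conjectured by Jiang, proved by Toda \cite{Toda}, and extended to arbitrary bases by Jiang \cite{Jiang}. Its numerical shadow is the square relation for webs \cite{CKM}, and applying that relation repeatedly around an annulus is an idea of Queffelec and Rose \cite{QR}. The closest work on Hessenberg varieties is that of Kiem and Lee \cite{KL}, who use partial flag Hessenberg varieties and realize the modular law \cite{GP,AN} by blow-ups. Their reduction involves subtraction, which is harmless in cohomology but does not produce a semiorthogonal decomposition. The point of our argument is that in the abelian case one of two flips always goes in the right direction, so that nothing is ever subtracted.

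One would like Theorem~\ref{thm:main} for every Hessenberg function. We do not prove this. We state it as Conjecture~\ref{conj} and prove it for a family of unbounded height.

Section~\ref{sec:background} contains background. Section~\ref{sec:flips} constructs the flips. Section~\ref{sec:formula} states the main theorem, works an example, and deduces the theorem from two propositions. These are proved in Section~\ref{sec:proofs}, along with the corollary. Section~\ref{sec:conj} concerns the general case.

\section{The setup and background}\label{sec:background}

\subsection{Hessenberg families}

Let $G=GL_n$ and $\g=\mathfrak{gl}_n$, both over $\Q$. Let $D\subseteq\{0,1,\dots,n\}$ contain $0$ and $n$, and let $\mathrm{Fl}_D$ be the variety of flags $(V_d)_{d\in D}$ with $\dim V_d=d$. A \textbf{corner} is a pair $(p,r)$ of elements of $D$ with $p\leq r$. For a set $C$ of corners put
\[
\Y(D,C):=\{(\X,V_\bullet)\in\g\times\mathrm{Fl}_D \mid \X V_p\subseteq V_r \text{ for all }(p,r)\in C\}.
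\]
This is a $G$-equivariant vector bundle over $\mathrm{Fl}_D$, so it is smooth and connected. It is projective over $\g$. We write $\Y[C]$ when $D$ consists only of $0$, $n$ and the entries of $C$.

A Hessenberg function is a weakly increasing $h:[n]\to[n]$ with $h(i)\geq i$. Its corners are the pairs $(i,h(i))$ with $i<n$ and $h(i)<h(i+1)$. Call this set $C_h$. The fiber of
\[
\HH_h:=\Y(\{0,1,\dots,n\},C_h)
\]
over $\X$ is $\Hess(\X,h)$. By \cite[Section 3]{HP}, $h$ is abelian if and only if $i\leq h(1)$ whenever $h(i)<n$. Equivalently, $C_h$ is abelian in the following sense.

\begin{definition}\label{def:abelian}
A set of corners $\{(p_1,r_1),\dots,(p_s,r_s)\}$, with $s\geq0$, is \textbf{abelian} if
\[
0<p_1<\dots<p_s\leq r_1<\dots<r_s<n .
\]
\end{definition}

For a composition $\alpha$ of $n$, let $\G_\alpha$ be the family of $\X$-invariant flags whose successive quotients have dimensions $\alpha_1,\alpha_2,\dots$. We abbreviate $\G_k:=\G_{(k,n-k)}=\Y[(k,k)]$. The fiber of $\G_k$ is $\Gr_k(\X)$, and $\G_0=\G_n=\g$.

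A \textbf{base} is a quasi-compact separated derived $\Q$-scheme $B$, with a vector bundle $\V$ of rank $n$ and an endomorphism $\X$ of $\V$. These data define a map $B\to[\g/G]$. For a $G$-variety $\Y$ over $\g$ we let $\Y_B$ be the derived fiber product of $B$ and $[\Y/G]$ over $[\g/G]$. The derived schemes in Theorem~\ref{thm:main} are $(\HH_h)_B$ and $(\G_k)_B$.

\subsection{The dot action}

For $\nu\vdash n$, let $\X_\nu$ be a complex matrix with Jordan blocks of sizes $\nu_1,\nu_2,\dots$ and a different eigenvalue on each block. We need the following theorem of Brosnan and Chow.

\begin{theorem}[\cite{BC}]\label{thm:BC}
For all $h$, $\nu$ and $i$ we have $\dim H^{2i}(\Hess(\mathsf S,h))^{\Symm_\nu}=\dim H^{2i}(\Hess(\X_\nu,h))$.
\end{theorem}

We also use two standard facts. A representation of $\Symm_n$ is determined by the dimensions of its $\Symm_\nu$-fixed subspaces, for $\nu\vdash n$. Every $\Hess(\X,h)$ is paved by affine spaces \cite{Tym06}.

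\subsection{The Quot formula}

Let $\phi:E\to F$ be a map of vector bundles of ranks $e$ and $f$ on a derived $\Q$-scheme $S$. We define two derived zero loci in Grassmann bundles of subspaces:
\begin{align*}
\Ker_d(\phi)&:=\{K\in\Gr(e-d,E)\mid K\to F\text{ is zero}\},\\
\Img_d(\phi)&:=\{L\in\Gr(d,F)\mid E\to F/L\text{ is zero}\}.
\end{align*}
They are empty when $d$ is out of range, and they commute with base change. Transposition gives $\Img_d(\phi)=\Ker_d(\phi^\vee)$.

\begin{theorem}[Toda \cite{Toda}, Jiang \cite{Jiang}]\label{thm:quot}
Suppose $e\geq f$. Then $\Perf(\Ker_d(\phi))$ has an $S$-linear semiorthogonal decomposition consisting of $\binom{e-f}{j}$ copies of $\Perf(\Img_{d-j}(\phi))$ for each $0\leq j\leq e-f$. The embeddings are Fourier--Mukai functors whose formation commutes with base change.
\end{theorem}

Toda's theorem concerns smooth quasi-projective $S$ over $\C$; the form above is Jiang's. In Jiang's notation, $\Ker_d(\phi)=\mathrm{Grass}(\mathcal E;e-d)$ and $\Img_d(\phi)=\mathrm{Grass}(\mathcal E^\vee[1];f-d)$, where $\mathcal E$ is the cone of $\phi^\vee$.

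The formula has an elementary graded companion. Let $\LL$ be the class of the affine line in the Grothendieck ring of varieties. Let $\qbin{a}{b}$ denote the Gaussian binomial coefficient in $q$, and put $[a]_q=\qbin{a}{1}$.

\begin{lemma}\label{lem:vandermonde}
Suppose $e\geq f$ and $S$ is of finite type over a field. The underlying varieties satisfy
\[
[\Ker_d(\phi)]=\sum_{j}\LL^{j(f-d+j)}\qbin{e-f}{j}_{q=\LL}\,[\Img_{d-j}(\phi)] .
\]
\end{lemma}

\begin{proof}
Stratify $S$ by the rank $\rho$ of $\phi$. Over one stratum, $\Ker_d(\phi)$ and $\Img_{d-j}(\phi)$ are Grassmann bundles. Their fibers have classes $\qbin{e-\rho}{d-\rho}$ and $\qbin{f-\rho}{d-j-\rho}$ at $q=\LL$. Now apply the $q$-Vandermonde identity
\[
\qbin{e-\rho}{d-\rho}=\sum_j q^{j(f-d+j)}\qbin{e-f}{j}\qbin{f-\rho}{d-j-\rho}. \qedhere
\]
\end{proof}

\section{Decompositions and flips}\label{sec:flips}

The following notation lets us carry categories and degrees through the induction together.

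\begin{definition}\label{def:dec}
Let $\Y$ and finitely many $\Y_j$ be $G$-varieties over $\g$, and let $b_j\in\N[q]$. We write $\Y\dec\sum_j b_j\Y_j$ if the following two conditions hold.
\begin{enumerate}
\item For every base $B$, the category $\Perf(\Y_B)$ has a $B$-linear semiorthogonal decomposition consisting of $b_j(1)$ copies of $\Perf((\Y_j)_B)$ for each $j$. These decompositions are compatible with base change.
\item For every base $B$ of finite type over a field, $[\Y_B]=\sum_j b_j(\LL)[(\Y_j)_B]$.
\end{enumerate}
We assign the degree $i$ to as many copies of $\Perf((\Y_j)_B)$ as the coefficient of $q^i$ in $b_j$.
\end{definition}

Decomposing each component of a semiorthogonal decomposition gives a finer semiorthogonal decomposition. We may therefore substitute one relation $\dec$ into another.

\begin{lemma}\label{lem:forget}
If the entries of $C$ lie in $D$, then $\Y(D,C)\dec b\,\Y[C]$, where $b$ is a product of Gaussian binomial coefficients.
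\end{lemma}

\begin{proof}
Suppose $k\in D\setminus\{0,n\}$ is not an entry of $C$, and let $a<k<a'$ be its neighbors in $D$. Then $\Y(D,C)$ is the bundle $\Gr(k-a,V_{a'}/V_a)$ over $\Y(D\setminus\{k\},C)$. Theorem~\ref{thm:quot} and Lemma~\ref{lem:vandermonde} with $F=0$ give $\Y(D,C)\dec\qbin{a'-a}{k-a}\Y(D\setminus\{k\},C)$. Repeat this for each such $k$.
\end{proof}

The next lemma trades a subspace which $\X$ is required to move for a subspace which is required to receive an image.

\begin{lemma}\label{lem:flip}
Let $C$ be a set of corners in $D$. Let $p<p'\leq r<r'$ be elements of $D$ such that $p,p'$ are consecutive in $D$ and $r,r'$ are consecutive in $D$. Assume that
\begin{enumerate}
\item[(i)] $\X V_p\subseteq V_r$ and $\X V_{p'}\subseteq V_{r'}$ everywhere on $\Y(D,C)$, and
\item[(ii)] every $(a,b)\in C$ satisfies $a\leq p$ or $b\geq r'$.
\end{enumerate}
Put $e=p'-p$ and $f=r'-r$, and define
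\begin{align*}
\K_d&:=\Y\bigl(D\cup\{p'-d\},\,C\cup\{(p'-d,r)\}\bigr)&&(0\leq d\leq e),\\
\I_d&:=\Y\bigl(D\cup\{r+d\},\,C\cup\{(p',r+d)\}\bigr)&&(0\leq d\leq f).
\end{align*}
Then, omitting terms whose index is out of range,
\begin{align}
\K_d&\dec\sum_j q^{j(f-d+j)}\qbin{e-f}{j}\I_{d-j}&&\text{if }e\geq f,\label{eq:flipK}\\
\I_d&\dec\sum_j q^{j(e-d+j)}\qbin{f-e}{j}\K_{d-j}&&\text{if }f\geq e.\label{eq:flipI}
\end{align}
\end{lemma}

\begin{proof}
By (i), the operator $\X$ induces a $G$-equivariant map of vector bundles
\[
\phi:V_{p'}/V_p\longrightarrow V_{r'}/V_r
\]
on $S=\Y(D,C)$. Since $p$ and $p'$ are consecutive, the bundle $\Gr(e-d,V_{p'}/V_p)$ over $S$ is $\Y(D\cup\{p'-d\},C)$. On it, the section which defines $\Ker_d(\phi)$ is the induced map $V_{p'-d}/V_p\to V_{r'}/V_r$. Its classical zero scheme is $\K_d$.

We claim that this section is regular. Fix a flag in $\mathrm{Fl}_{D\cup\{p'-d\}}$ and a basis adapted to it. Consider a matrix whose nonzero entries lie in columns $p+1,\dots,p'$ and rows $r+1,\dots,r'$. It kills $V_p$ and has image in $V_{r'}$, so by (ii) it satisfies every condition in $C$. Such matrices realize all maps $V_{p'-d}/V_p\to V_{r'}/V_r$. The section is therefore given by a surjection of vector bundles over $\mathrm{Fl}_{D\cup\{p'-d\}}$, and the claim follows.

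Hence $\K_d=\Ker_d(\phi)$ as derived schemes. The same matrices show that $\I_d=\Img_d(\phi)$. Both identifications are $G$-equivariant. For any base $B$ they give $(\K_d)_B=\Ker_d(\phi_B)$ and $(\I_d)_B=\Img_d(\phi_B)$ over $S_B$. Theorem~\ref{thm:quot} and Lemma~\ref{lem:vandermonde}, applied to $\phi_B$, prove \eqref{eq:flipK}. Applied to $\phi_B^\vee$, they prove \eqref{eq:flipI}.
\end{proof}

The inequalities on $e$ and $f$ are essential, since a flip yields a decomposition in one direction only. Our last lemma shows that any sequence of flips which ends at invariant flags computes the dot action. It does not assume that $h$ is abelian.

\begin{lemma}\label{lem:forced}
Suppose $\HH_h\dec\sum_\alpha b_\alpha\G_\alpha$. For each $\lambda\vdash n$, the sum of the $b_\alpha$ over those $\alpha$ whose nonzero parts rearrange to $\lambda$ equals $\sum_i c_{\lambda,i}q^i$.
\end{lemma}

\begin{proof}
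An $\X_\nu$-invariant subspace is determined by the dimensions of its intersections with the generalized eigenspaces. So the points of the fiber of $\G_\alpha$ over $\X_\nu$ correspond to the matrices over $\N$ with row sums $\alpha$ and column sums $\nu$. The number of these is $\dim(M^\alpha)^{\Symm_\nu}$.

Apply the virtual Poincar\'e polynomial to Definition~\ref{def:dec}(2) at the point $\X_\nu$. Since $\Hess(\X_\nu,h)$ is projective and paved by affine spaces, we obtain
\[
\sum_i\dim H^{2i}(\Hess(\X_\nu,h))\,q^i=\sum_\alpha b_\alpha(q)\dim(M^\alpha)^{\Symm_\nu}.
\]
This holds for every $\nu$. By Theorem~\ref{thm:BC}, it follows that $\sum_i H^{2i}(\Hess(\mathsf S,h))q^i=\sum_\alpha b_\alpha M^\alpha$. Now compare with \eqref{eq:c}.
\end{proof}

\section{An inductive formula for the derived category}\label{sec:formula}

We can now state the main theorem in full. It contains Theorem~\ref{thm:main}.

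\begin{theorem}\label{thm:precise}
For every abelian set of corners $C$, and every $D$ containing its entries, there are polynomials $b_0,\dots,b_n\in\N[q]$ such that
\begin{equation}\label{eq:main}
\Y(D,C)\dec\sum_{k=0}^n b_k\,\G_k .
\end{equation}
If $\Y(D,C)=\HH_h$, then $c_{\lambda,i}$ is the coefficient of $q^i$ in the sum of the $b_k$ with $k$ of type $\lambda$.
\end{theorem}

\begin{example}
Let $n=6$ and $h=(3,4,5,6,6,6)$, the example treated in \cite[Section 6]{HP}. Here $\HH_h=\Y[(1,3),(2,4),(3,5)]$. Lemmas~\ref{lem:flip} and~\ref{lem:forget} first reduce the number of corners:
\begin{align*}
\HH_h&\dec\Y[(2,4),(3,5)]+q[2]_q\,\Y[(2,3),(3,5)],\\
\Y[(2,4),(3,5)]&\dec[2]_q\,\Y[(3,5)]+q[2]_q^2\,\Y[(3,4)],\\
\Y[(2,3),(3,5)]&\dec[2]_q\,\Y[(3,4)]+q^2[3]_q\,\G_3.
\end{align*}
They then move the remaining corner:
\begin{align*}
\Y[(3,5)]&\dec[4]_q[6]_q\,\G_6+q^2\qbin42\G_5,\\
\Y[(3,4)]&\dec\Y[(4,5)]+q^2[2]_q\,\G_4,\\
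\Y[(4,5)]&\dec[6]_q\,\G_6+q[4]_q\,\G_5 .
\end{align*}
Substituting, we find
\[
b_6=[6]_q[2]_q^4,\quad b_5=q^2[2]_q\qbin42+2q^2[2]_q^2[4]_q,\quad b_4=2q^3[2]_q^3,\quad b_3=q^3[2]_q[3]_q .
\]
The coefficients of $q^4$ in $b_5,b_4,b_3$ are $11,6,2$. This agrees with the summands $11M^{(5,1)}+6M^{(4,2)}+2M^{(3,3)}$ of $H^8$ found in \cite{HP}. The exceptional collection has $96+44\cdot6+16\cdot15+6\cdot20=720$ objects.
\end{example}

The two stages in the example correspond to the following propositions, which we prove in Section~\ref{sec:proofs}.

\begin{proposition}\label{prop:merge}
Let $C$ be an abelian set of $s\geq2$ corners. Then $\Y[C]\dec\sum_j b_j\Y[C_j]$, where $b_j\in\N[q]$ and each $C_j$ is an abelian set of $s-1$ corners.
\end{proposition}

\begin{proposition}\label{prop:one}
For $0\leq p\leq r\leq n$ there are $b_k\in\N[q]$ with $\Y[(p,r)]\dec\sum_k b_k\G_k$.
\end{proposition}

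\begin{proof}[Proof of Theorem~\ref{thm:precise}]
By Lemma~\ref{lem:forget} it suffices to prove \eqref{eq:main} for $\Y[C]$. We induct on $s=|C|$. For $s=0$ we have $\Y[C]=\g=\G_n$. The case $s=1$ is Proposition~\ref{prop:one}, and Proposition~\ref{prop:merge} is the inductive step. The last assertion is Lemma~\ref{lem:forced}.
\end{proof}

\section{Proofs of the propositions and the categorical Stanley--Stembridge conjecture in the abelian case}\label{sec:proofs}

\subsection{The proof of Proposition~\ref{prop:merge}}

Write $C$ as in Definition~\ref{def:abelian}, and let $D$ consist of $0$, $n$ and the entries of $C$. If $s=2$, put $r_3=n$. We remove either $V_{p_1}$ or $V_{r_2}$, according to the size of $p_2$.

\emph{Case 1: $p_2\geq r_2-r_1$.} Put $D_0=D\setminus\{p_1\}$ and $C_0=C\setminus\{(p_1,r_1)\}$. Since $p_1<p_2\leq r_1$, all entries of $C_0$ lie in $D_0$, as does $r_1$. We apply Lemma~\ref{lem:flip} to $(D_0,C_0)$ with
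\[
(p,p',r,r')=(0,p_2,r_1,r_2).
\]
Both pairs are consecutive in $D_0$ because $C$ is abelian. Condition (i) holds because $(p_2,r_2)\in C_0$. Condition (ii) holds because $r_t\geq r_2$ for $t\geq2$.

We have $\Y[C]=\K_{p_2-p_1}$ and $e=p_2\geq r_2-r_1=f$, so \eqref{eq:flipK} applies. In each resulting term $\I_d$, the new corner $(p_2,r_1+d)$ makes $(p_2,r_2)$ redundant. Thus $\I_d$ is defined by the corners
\[
(p_2,r_1+d),\ (p_3,r_3),\ \dots,\ (p_s,r_s).
\]
Since $p_s\leq r_1\leq r_1+d\leq r_2<r_3$, these form an abelian set of $s-1$ corners.

\emph{Case 2: $p_2<r_2-r_1$.} Put $D_0=D\setminus\{r_2\}$ and $C_0=C\setminus\{(p_2,r_2)\}$. Since $r_2>r_1\geq p_s$, all entries of $C_0$ lie in $D_0$, as does $p_2$. We apply Lemma~\ref{lem:flip} to $(D_0,C_0)$ with
\[
(p,p',r,r')=(p_1,p_2,r_1,r_3).
\]
Again both pairs are consecutive. The first half of (i) is the corner $(p_1,r_1)$. The second half follows from the corner $(p_3,r_3)$ if $s\geq3$, and is trivial if $s=2$. Condition (ii) holds because $r_t\geq r_3$ for $t\geq3$.

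We have $\Y[C]=\I_{r_2-r_1}$ and
\[
f=r_3-r_1>r_2-r_1>p_2>p_2-p_1=e,
\]
so \eqref{eq:flipI} applies. In each resulting term $\K_d$, the new corner $(p_2-d,r_1)$ makes $(p_1,r_1)$ redundant. Thus $\K_d$ is defined by the corners
\[
(p_2-d,r_1),\ (p_3,r_3),\ \dots,\ (p_s,r_s).
\]
Since $p_1\leq p_2-d\leq p_2$, these form an abelian set of $s-1$ corners.

In both cases, Lemma~\ref{lem:forget} removes the subspaces which no longer occur in a corner. \qed

\subsection{The proof of Proposition~\ref{prop:one}}

If $p=r$, then $\Y[(p,r)]=\G_p$. If $p=0$ or $r=n$, the corner imposes no condition and Lemma~\ref{lem:forget} applies. So let $0<p<r<n$, and put $d=r-p$.

For $0<m<n$, apply Lemma~\ref{lem:flip} with $D=\{0,m,n\}$, $C=\emptyset$ and the quadruple $(0,m,m,n)$. Conditions (i) and (ii) are trivial. We have $e=m$ and $f=n-m$, and
\[
\K_t=\Y[(m-t,m)],\qquad \I_t=\Y[(m,m+t)] .
\]

Suppose first that $p+r\geq n$. Take $m=r$. Then $e\geq f$, and \eqref{eq:flipK} gives
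\[
\Y[(p,r)]\dec\sum_j q^{j(n-r-d+j)}\qbin{2r-n}{j}\Y[(r,r+d-j)] .
\]
The term with $j=d$ is a multiple of $\G_r$. Every other corner on the right has second entry greater than $r$, and its entries again sum to at least $n$. We conclude by induction on $n-r$.

Suppose next that $p+r<n$. Take $m=p$. Then $f\geq e$, and \eqref{eq:flipI} gives
\[
\Y[(p,r)]\dec\sum_j q^{j(p-d+j)}\qbin{n-2p}{j}\Y[(p-d+j,p)] .
\]
The term with $j=d$ is a multiple of $\G_p$. Every other corner on the right has first entry less than $p$, and its entries again sum to less than $n$. We conclude by induction on $p$. \qed

\subsection{Exceptional collections}

Let $U\subset\C^n$ be the set of points with distinct coordinates. Let $\HH_U\to U$ be the family of varieties $\Hess(\mathrm{diag}(u),h)$. The group $\Symm_n$ acts on $\HH_U$ through permutation matrices. The resulting monodromy on cohomology is the dot action \cite{BC}.

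The following statement applies to abelian $h$ by Theorem~\ref{thm:precise}. Together with Lemma~\ref{lem:forced}, it proves Corollary~\ref{cor:main}.

\begin{corollary}\label{cor:precise}
Suppose $\HH_h\dec\sum_\alpha b_\alpha\G_\alpha$, and let $\Bbbk$ be a field of characteristic zero.
\begin{enumerate}
\item If $\X\in\g(\Bbbk)$ is regular, then the ordinary scheme $\Hess(\X,h)$ has a category of perfect complexes with a semiorthogonal decomposition into those of finite $\Bbbk$-schemes. The fiber of $\G_\alpha$ over $\X$ occurs $b_\alpha(1)$ times.
\item If $\X$ has distinct eigenvalues, then $\Hess(\X,h)_{\overline\Bbbk}$ has a full exceptional collection of $n!$ objects. For each $\alpha$ it contains $b_\alpha(1)$ blocks of mutually orthogonal objects, indexed by the ordered set partitions of type $\alpha$ of the eigenvalues. The Galois group of $\Bbbk$ permutes each block through its action on the eigenvalues.
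\item There are perfect complexes on $\HH_U$ which restrict to such a collection on every fiber. Up to isomorphism, $\Symm_n$ permutes the members of each block of type $\alpha$ as it permutes $\Symm_n/\Symm_\alpha$.
\end{enumerate}
\end{corollary}

\begin{proof}
Over the regular locus of $\g$, the fibers of $\G_\alpha$ are finite and nonempty. By Definition~\ref{def:dec}(2), all fibers of $\HH_h$ over this locus therefore have the same dimension. The total spaces are smooth and connected, so both families are flat over the regular locus. Their derived fibers there are the ordinary scheme-theoretic fibers. This proves (1).

Suppose $\X$ has distinct eigenvalues. Over $\overline\Bbbk$ we may take $\X$ diagonal. At a coordinate flag, the differential of the equations of $\Hess(\X,h)$ is induced by $Z\mapsto[Z,\X]$. It is surjective because $\mathrm{ad}\,\X$ is invertible on each root space. The singular locus is closed and stable under the diagonal torus, so if it were nonempty it would contain a coordinate flag. Thus $\Hess(\X,h)$ is smooth, and $\Perf=D^b$. The same argument shows that the fiber of $\G_\alpha$ is reduced. Its geometric points are the ordered set partitions of type $\alpha$ of the eigenvalues.

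The structure sheaves of these points form a full collection of mutually orthogonal exceptional objects on that fiber. Their images under the embeddings in (1) give the required blocks. The embeddings are obtained by base change from $\Bbbk$, so they commute with the Galois action. By the proof of Lemma~\ref{lem:forced} with $\nu=(1^n)$, the number of objects is the Euler characteristic of $\Hess(\mathsf S,h)$. This is $n!$, the number of torus-fixed points. This proves (2).

For (3), take the base $B=U/\Symm_n$, with the bundle and endomorphism descended from $\C^n$ and $\mathrm{diag}(u)$. After base change to $U$, the family $\G_\alpha$ becomes $U\times\Symm_n/\Symm_\alpha$. Take the images of the structure sheaves of its connected components. The embeddings come from $B$, so they commute with $\Symm_n$. They also commute with restriction to a fiber.
\end{proof}

\section{A conjecture for the general case}\label{sec:conj}

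Only Proposition~\ref{prop:merge} used the abelian hypothesis. This suggests the following statement, which by Lemma~\ref{lem:forced} strengthens the theorem of \cite{OAI}.

\begin{conjecture}\label{conj}
For every Hessenberg function $h$ there are $b_\alpha\in\N[q]$ with $\HH_h\dec\sum_\alpha b_\alpha\G_\alpha$.
\end{conjecture}

We can prove it for one family whose height, in the sense of \cite{HP}, is unbounded. Call a set of corners $\{(p_1,r_1),\dots,(p_s,r_s)\}$ a \textbf{barbell} if its entries lie strictly between $0$ and $n$, if $p_t<r_t$ for all $t$, and if
\[
r_t=p_{t+1}\quad(1\leq t<s),\qquad r_t=p_t+1\quad(1<t<s).
\]
Examples include the permutohedral function $(2,3,\dots,n,n)$ and the functions whose graph consists of two cliques joined by a path.

\begin{proposition}
Conjecture~\ref{conj} holds, and hence so do the conclusions of Corollary~\ref{cor:precise}, whenever $C_h$ is a barbell.
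\end{proposition}

\begin{proof}
By Lemma~\ref{lem:forget}, it suffices to decompose $\Y[C]$ for a barbell $C$. We induct on $s$, for all $n$ at once. If $s\leq2$ then $C$ is abelian, so let $s\geq3$.

Apply Lemma~\ref{lem:flip} to $\Y[C\setminus\{(p_1,r_1)\}]$ with the quadruple $(0,p_2,p_2,p_2+1)$. Conditions (i) and (ii) hold as in Case 1 above, and $e=p_2\geq1=f$. So \eqref{eq:flipK} decomposes $\Y[C]=\K_{p_2-p_1}$ into copies of $\I_1$ and $\I_0$.

The family $\I_1=\Y[C\setminus\{(p_1,r_1)\}]$ comes from a barbell with $s-1$ corners, so induction applies to it. On $\I_0$ the subspace $V_{p_2}$ is invariant, and the remaining corners are conditions on the operator induced on $V_n/V_{p_2}$. They form the barbell
\[
C'=\{(p_t-p_2,\,r_t-p_2)\mid t\geq3\}
\]
in rank $n-p_2$. The map from $\G_{p_2}$ to $[\mathfrak{gl}_{n-p_2}/GL_{n-p_2}]$ given by the induced operator is smooth. Hence for any base $B$ we have $(\I_0)_B=\Y[C']_{B'}$, where $B'=(\G_{p_2})_B$ carries the quotient bundle. For the same reason, $(\G_\beta)_{B'}=(\G_{(p_2,\beta)})_B$ for every composition $\beta$ of $n-p_2$. The inductive hypothesis for $C'$, applied over $B'$, completes the proof.
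\end{proof}

\begin{example}
The choice of flip that drives Proposition~\ref{prop:merge} can fail outside the abelian case. Let $n=11$ and $C=\{(4,5),(6,7)\}$. Removing $V_6$ presents $\Y[C]$ as $\K_1$ for the map $V_7/V_5\to V_{11}/V_7$, where $e=2<4=f$. Removing $V_5$ presents it as $\I_1$ for the map $V_4\to V_6/V_4$, where $f=2<4=e$. In both cases the Quot formula embeds $\Perf(\Y[C])$ in a larger category instead of decomposing it.
\end{example}

A proof of Conjecture~\ref{conj} will presumably need wall-crossings more general than those of Lemma~\ref{lem:flip}.

\end{document}
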